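\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand\RR{\mathbb{R}}
\newcommand\PP{\mathbb{P}}
\newcommand\EE{\mathbb{E}}
\newcommand\GG{\mathcal{G}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ent}{Ent}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remarks*}{Remarks}
\numberwithin{equation}{section}

\begin{document}

\title[H\"older spectra with overlaps]{The pointwise H\"older spectrum of typical self-conformal functions with overlaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the solutions of $F=\sum_i d_i\,F\circ S_i^{-1}+g$, where the $S_i$ are smooth contractions of an interval with overlapping images, the weights $d_i$ have arbitrary signs, and $g$ is smooth. For almost every system of contractions, in the sense of prevalence, the overlapping terms cancel as if their signs were random. For typical $g$ we determine the H\"older exponent $H$ of $F$ at almost every point of the attractor, the H\"older spectrum up to $H$, and the scaling function for all $q>0$. This decides exactly when the Frisch--Parisi formula holds. When it fails, the spectrum jumps at $H$. We also obtain explicit $C^t$ regularity for the densities of typical self-conformal measures. The main tool is a Khintchine inequality for sums over the branches of a single iterated function system.
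\end{abstract}

\maketitle

\section{Introduction}

The \emph{pointwise H\"older exponent} $\alpha_F(x)$ of a continuous function $F:\RR\to\RR$ is the supremum of those $\alpha$ for which some polynomial $P$ satisfies $|F(t)-P(t)|=O(|t-x|^\alpha)$ as $t\to x$. The \emph{H\"older spectrum} of $F$ is
\[
D(\alpha):=\dim_H\{x:\alpha_F(x)=\alpha\},
\]
where $\dim_H\emptyset=-\infty$. Frisch and Parisi \cite{FP} proposed that the increasing part of $D$ can be computed from averages. For a large integer $N_*$, put
\begin{gather*}
\osc(F;x,\rho):=\inf_{\deg P<N_*}\ \sup_{|t-x|\le\rho}|F(t)-P(t)|,\\
\eta(q):=\liminf_{\rho\to0}\frac{\log\int\osc(F;x,\rho)^q\,dx}{\log\rho}.
\end{gather*}
In terms of the \emph{scaling function} $\eta$, their formula reads
\begin{equation}\label{eq:FP}
D(\alpha)=\inf_{q>0}\{q\alpha+1-\eta(q)\}.
\end{equation}

The standard test of \eqref{eq:FP} is the functional equation
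\begin{equation}\label{eq:main}
F=\sum_{i=1}^m d_i\,F\circ S_i^{-1}+g.
\end{equation}
Here $S_1,\dots,S_m$ are contractions of $I=[0,1]$, the functions $F$ and $g$ vanish off $I$, and $F\circ S_i^{-1}$ is set to zero off $S_i(I)$. Jaffard \cite{Jaffard} found the spectrum for similarities with non-overlapping images and smooth $g$. Allaart \cite{Allaart} found it for self-affine functions, where the images tile $I$ and $g$ is piecewise linear. He showed that the corners of $g$ can make the multifractal formalism fail. In both cases a point has essentially one coding, and its exponent is read off from that coding.

This paper treats \eqref{eq:main} when the images overlap. Then exponentially many terms act at the same point and on the same scale, and the regularity of $F$ depends on how much they cancel. This is so even for positive weights, once exponents greater than $1$ are in question. We determine the amount of cancellation for almost every smooth system, and deduce the increasing part of the spectrum.

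\subsection{Examples}

\begin{example}[Self-conformal measures]\label{ex:measure}
Let $(d_i)$ be a probability vector and let $\nu=\sum d_i\,S_i\nu$. Subtract from the distribution function of $\nu$ a smooth function that equals $0$ to the left of $I$ and $1$ to the right of $I$. The result satisfies \eqref{eq:main} with smooth $g$. Bernoulli convolutions are the best known case.
\end{example}

\begin{example}[Two-scale difference equations]
Suppose $f(x)=\sum c_if(ax-b_i)$ with $a>1$ and $\sum c_i=a$, as in \cite{DL}. In the same way, the primitive of a compactly supported integrable solution leads to \eqref{eq:main} with $d_i=c_i/a$. For the scaling functions of wavelet theory, the images usually overlap and the weights often have both signs.
\end{example}

\subsection{The main result}

Fix $m\ge2$ and real numbers $d_i$ with $0<|d_i|<1$. Let $S=(S_1,\dots,S_m)\in C^\infty(I)^m$ satisfy $S_i(I)\subset(0,1)$ and $0<S_i'<1$, and let $K$ be its attractor. For a word $w=w_1\cdots w_l$ write
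\[
S_w:=S_{w_1}\circ\dots\circ S_{w_l},\quad d_w:=d_{w_1}\cdots d_{w_l},\quad I_w:=S_w(I),\quad r_w:=|I_w|.
\]
Define $\beta(q)$ by
\[
\lim_{l\to\infty}\frac1l\log\sum_{|w|=l}|d_w|^qr_w^{\beta(q)}=0.
\]
For affine maps this says $\sum|d_i|^qr_i^{\beta(q)}=1$. Put
\[
\alpha(q):=-\beta'(q),\qquad \alpha_{\min}:=\lim_{q\to\infty}\alpha(q),\qquad \beta^*(\alpha):=\inf_{q\in\RR}\{q\alpha+\beta(q)\}.
\]
We call $S$ \emph{admissible} if $\beta(1)<1<\beta(0)$. The second inequality forces overlaps. The first ensures that \eqref{eq:main} has a unique integrable solution,
\[
F=F_g=\sum_w d_w\,g\circ S_w^{-1}.
\]
We take $g$ in the Fr\'echet space $\GG$ of $C^\infty$ functions on $\RR$ that vanish off $I$.

The new exponent in the overlapping case is
\begin{equation}\label{eq:H}
H:=\max_{0<q\le2}\frac{1-\beta(q)}q.
\end{equation}
Let $q_0:=\sup\{q>0:1-\beta(q)\ge qH\}$, which may be infinite. We call $S$ \emph{crowded} if $\beta^*(\alpha(2))>1$. The integer $N_*$ above may be any integer greater than $H$.

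To say what ``almost every $S$'' means, fix $\varphi\in C_c^\infty(-1,1)$ with $0\le\varphi\le1$ and $\varphi=1$ on $[-\frac34,\frac34]$. Put $\theta(k):=\log\log(k+16)$, $\sigma_k:=2^{-k\theta(k)}$, and
\[
h_i(y):=\sum_{k=1}^\infty\sigma_k\sum_{a=0}^{2^k}\omega_{i,k,a}\,\varphi(2^ky-a),\qquad i=1,\dots,m.
\]
The $\omega_{i,k,a}$ are independent, with a common $C^\infty$ density supported in $[-1,1]$, and we call $k$ the \emph{level} of $\omega_{i,k,a}$. The series converges in $C^\infty(I)$. A property holds for \emph{almost every} admissible system if, for every $S^0\in C^\infty(I)^m$, the probability that $S^0+h$ is admissible and lacks the property is zero. This is a form of prevalence \cite{HSY}. The perturbation is drawn once, and the same $m$ maps are used at every step of the iteration.

\begin{theorem}\label{thm:main}
Almost every admissible system has the following properties.
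\begin{enumerate}[(a)]
\item For every $g\in\GG$:
\begin{enumerate}[(i)]
\item $F\in C^\alpha(\RR)$ for all $0<\alpha<\min\{\alpha_{\min},H\}$;
\item $\dim_H\{x:\alpha_F(x)\le\alpha\}\le\beta^*(\alpha)$ for all $\alpha<H$.
\end{enumerate}
\item The attractor has positive Lebesgue measure, and for every $g$ in a residual and prevalent subset of $\GG$:
\begin{enumerate}[(i)]
\item $\alpha_F(x)=H$ for Lebesgue almost every $x\in K$;
\item $D(\alpha)=\beta^*(\alpha)$ for all $\alpha<H$, and $D(H)=1$;
\item $\eta(q)=qH$ for $0<q\le q_0$, and $\eta(q)=1-\beta(q)$ for $q>q_0$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:FP}
For $S$ and $g$ as in Theorem \ref{thm:main}(b), formula \eqref{eq:FP} holds for all $\alpha\le H$, unless $S$ is crowded and $\alpha_{\min}<H$. In that case, the exponents $\alpha\le H$ at which it fails form the nonempty interval $(\alpha(q_0),H)$, and $D$ jumps at $H$ from $\beta^*(H)<1$ to $1$.
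\end{corollary}

Part (a) applies in particular to Example \ref{ex:measure}, and gives the following.

\begin{corollary}\label{cor:density}
Let $(d_i)$ be a positive probability vector. For almost every system with $\alpha_{\min}>1$, the self-conformal measure has a density of class $C^t$ for all
\[
0<t<\min\Big\{\alpha_{\min}-1,\ \frac{-\beta(2)-1}2\Big\}.
\]
\end{corollary}

Formula \eqref{eq:H} can be guessed as follows. If $\beta^*(\alpha)\ge1$, then about $r^{1-\beta^*(\alpha)}$ terms of width $r$ and size $r^\alpha$ cover a typical point. With random signs, their sum would have size $r^{\alpha+(1-\beta^*(\alpha))/2}$. The smallest of these exponents is $H$. The system is crowded exactly when the dominant terms are exponentially many.

\begin{remarks*}
(i) The answer does not depend on the signs of the $d_i$.

(ii) At $\beta(0)=1$, the supremum in \eqref{eq:H} equals $\alpha(0)$. This is the almost everywhere exponent of a self-affine function, found by Bedford \cite{Bedford} and Dubuc \cite{Dubuc}.

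(iii) Exceptions in both $S$ and $g$ are unavoidable. Part (a) fails for the singular Bernoulli convolutions of Erd\H{o}s \cite{Erdos}, and every $F\in\GG$ solves \eqref{eq:main} for some $g\in\GG$.

(iv) The theorem covers almost every smooth perturbation of an affine system, but not the affine systems themselves. We do not determine $D(\alpha)$ for $\alpha>H$. Nor do we prove that the particular $g$ of Example \ref{ex:measure} is among those in part (b).
\end{remarks*}

\subsection{Related literature}

Without overlaps, Jaffard's theorem was extended to nonlinear contractions by Ben Slimane \cite{BenSlimane}. Self-affine curves are treated in \cite{Allaart18,BKK}. Daubechies and Lagarias \cite{DL2} analysed two-scale equations whose overlaps have a lattice structure. We know of no earlier determination of the spectrum for signed weights and overlaps with no such structure.

Much more is known about the mass that a self-similar measure gives to small intervals. Shmerkin \cite{Shmerkin} found the $L^q$ spectrum for $q>1$ under exponential separation, and Barral and Feng \cite{BF} studied the multifractal formalism. The dimension is now known with no separation assumption \cite{OpenAI,KK}. These quantities do not see the smoothness of a density. The transversality method \cite{Solomyak,PS,BSSS,BSSS2} does give smoothness, in $L^2$ Sobolev spaces, and its natural limit is the order $(-\beta(2)-1)/2$. Passing to H\"older spaces by Sobolev embedding costs half a derivative. Corollary \ref{cor:density} removes this loss, up to the unavoidable bound $\alpha_{\min}-1$. B\'ar\'any and Rams \cite{BR} obtain H\"older densities in a different model, where new randomness enters at each step of the construction.

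Several ideas are borrowed. Smooth perturbations with many parameters are used by Tsujii \cite{Tsujii} and Gossart \cite{Gossart}. Square-root cancellation among inverse branches is the heuristic behind the spectral gap conjecture in \cite{FW}. The two regimes in \eqref{eq:H} resemble two of the phases of polymers with random complex weights \cite{DES}. Our moment computation is modelled on the trace method for random graphs, in which one first excludes tangles \cite{Friedman}. Its counting step is a variant of the generalized H\"older inequality of Finner \cite{Finner}.

\subsection{Organization of the paper}

Section \ref{sec:prelim} collects standard facts, and Section \ref{sec:examples} works out two examples. Section \ref{sec:paths} shows that in a typical system few words lead from one given point to another. From this we derive the Khintchine inequality in Section \ref{sec:khintchine}. The upper and lower bounds for the spectrum are proved in Sections \ref{sec:upper} and \ref{sec:lower}. Section \ref{sec:scaling} treats the scaling function.

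\section{Pressure and Gibbs measures}\label{sec:prelim}

We write $p\le w$ if $p$ is a prefix of $w$, and $u\wedge v$ for the longest common prefix of $u$ and $v$. Let $W(\rho)$ be the set of words $w$ with $r_w\le\rho$ that have no proper prefix with this property. The notation $A\lesssim B$ means $A\le CB$, and $A\asymp B$ means $A\lesssim B\lesssim A$. The positive constants $c,C$ may change from line to line.

The following facts are standard; see \cite{Bowen,PU}. By bounded distortion, $S_w'\asymp r_w$, $r_{uv}\asymp r_ur_v$, and each higher derivative of $S_w$ is $O(r_w)$. The function $\beta$ is real analytic, convex and decreasing. The numbers $\alpha(q)$ and $\alpha_{\min}$ depend continuously on $S$, while $\beta(q)$ and $H$ are locally Lipschitz in the $C^2$ norm. For each $q$ there is an ergodic measure $\mu_q$ on infinite words with
\[
\mu_q[w]\asymp|d_w|^qr_w^{\beta(q)}.
\]
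Along the prefixes $w$ of $\mu_q$-almost every word, $\log|d_w|/\log r_w\to\alpha(q)$. The ratio of the entropy of $\mu_q$ to its Lyapunov exponent is $q\alpha(q)+\beta(q)=\beta^*(\alpha(q))$. For every $p$ and $r$,
\begin{equation}\label{eq:gibbs}
\sum_{w\ge p,\ r/2<r_w\le r}|d_w|^qr_w^{\beta(q)}\lesssim|d_p|^qr_p^{\beta(q)}.
\end{equation}
The projection $\nu_q$ of $\mu_q$ to $K$ satisfies $S_u\nu_q\ll\nu_q$. If $S_1$ and $S_2$ have different fixed points, then also
\begin{equation}\label{eq:frostman}
\nu_q(B(z,r))\lesssim r^c,
\end{equation}
because a ball misses a fixed proportion of every much larger cylinder.

Let $q_*$ attain the maximum in \eqref{eq:H}, so that
\begin{equation}\label{eq:qstar}
0<q_*\le2,\qquad 1-\beta(q_*)=q_*H.
\end{equation}
The derivative of $(1-\beta(q))/q$ is $(\beta^*(\alpha(q))-1)/q^2$, so there are two cases. If $S$ is crowded, then $q_*=2$, $\alpha(2)>H$, and $1-\beta(q)>qH$ for $q$ slightly greater than $2$. Otherwise $\beta$ is strictly convex, $\alpha(q_*)=H$ and $\beta^*(H)=1$. In both cases $0<H<\alpha(0)$ and $\beta^*(\alpha)<1$ for $\alpha<H$, and $\beta^*$ is continuous and strictly increasing on $[\alpha_{\min},H]$.

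We also use the standard identity, valid for continuous $F$,
\begin{equation}\label{eq:osc}
\min\{\alpha_F(x),N_*\}=\min\Big\{\liminf_{\rho\to0}\frac{\log\osc(F;x,\rho)}{\log\rho},\ N_*\Big\}.
\end{equation}

From Section \ref{sec:paths} on, $S=S^0+h$ is random. If the first $k$ levels are fixed and the other variables range over $[-1,1]$, then $S$ ranges over a compact set. Its diameter in each $C^l$ norm tends to zero as $k\to\infty$. So to prove an almost sure statement on the event that $S$ satisfies an open condition, we may condition on finitely many levels and assume that every realization satisfies it. We call this \emph{localizing}. In particular we assume that all realizations are admissible. The constants above are then uniform, all the $S_i(I)$ lie in a fixed compact interval $I_0\subset(0,1)$, and $r_{\min}\le S_i'\le r_{\max}$ for constants $r_{\min},r_{\max}\in(0,1)$.

\section{Examples}\label{sec:examples}

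In both examples we compute the exponents of an affine system with common ratio $\lambda$. Theorem \ref{thm:main} applies to almost every nearby system, with nearby exponents.

\begin{example}[Equal weights]
Let $|d_i|=d$ for all $i$, with $md\lambda<1<m\lambda$. The system is crowded, and
\[
H=\frac{\log(d\sqrt{m\lambda})}{\log\lambda}<\frac{\log d}{\log\lambda}=\alpha_{\min}.
\]
So $H$ is both the global exponent and the almost everywhere exponent. The number of terms covering a point grows by the factor $m\lambda$ per step, and only its square root appears. The choice $m=2$, $d_1=d_2=\frac12$ gives perturbed Bernoulli convolutions. If $\lambda>2^{-1/(2k+1)}$, then almost every small perturbation has a $C^k$ density.
\end{example}

\begin{example}[Three regimes]
Let $m=2$, $|d_1|=\frac23$, $|d_2|=\frac13$ and $\frac12<\lambda<1$. Then $\mu_2$ is the Bernoulli measure with weights $(\frac45,\frac15)$, so the system is crowded if and only if $\lambda>\lambda_1:=4^{4/5}/5\approx0.606$. In that case
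\[
H=\frac12+\frac{\log(9/5)}{2\log(1/\lambda)},\qquad\alpha_{\min}=\frac{\log(3/2)}{\log(1/\lambda)}.
\]
For $\lambda<\lambda_1$, the spectrum follows $\beta^*$ until it reaches $1$, and \eqref{eq:FP} holds. For $\lambda_1<\lambda<\frac45$, the spectrum jumps and \eqref{eq:FP} fails. For $\lambda>\frac45$, no exponent below $H$ occurs and \eqref{eq:FP} holds again.
\end{example}

\section{Paths in a typical system}\label{sec:paths}

A \emph{path} is a pair $(w,y)$, where $w$ is a word and $y\in I$. Fix a large level $k$, and let $S^{[k]}$ be the system obtained by setting the variables of level $k$ to zero. Each factorization $w=ps$ gives a \emph{vertex} $z=S^{[k]}_s(y)$ of the path. If $p$ is nonempty and ends in the letter $i$, it also gives an \emph{edge} $(i,z)$. Two edges are \emph{close} if they have the same letter and their vertices are within $2^{1-k}$. None of this depends on the variables of level $k$. To the edge $(i,z)$ we assign a variable $\omega_{i,k,a}$ with $|2^kz-a|\le\frac12$.

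\begin{lemma}\label{lem:dependence}
Let $t\in I$ with $|t-y|\le2^{-k}/10$. The derivative of $S_w(t)$ with respect to the variable of any edge of $(w,y)$ is at least $c\sigma_kr_w$, and at least $\sigma_k$ for the first edge. If an edge is close to no edge of $(w,y)$, then $S_w(t)$ and $S_w'(t)$ do not depend on its variable.
\end{lemma}

\begin{proof}
We have $|S_s(t)-S_s^{[k]}(y)|\le|t-y|+C\sigma_k<2^{-k}/4$, and
\begin{equation}\label{eq:derivative}
\frac{\partial S_w(t)}{\partial\omega_{i,k,a}}=\sigma_k\sum_{w=pis}S_p'(S_{is}t)\,\varphi(2^kS_s(t)-a).
\end{equation}
All terms are nonnegative. At an edge to which the variable is assigned, $\varphi$ equals $1$. At an edge with letter $i$ that is not close to that edge, the argument of $\varphi$ lies outside $[-1,1]$.
\end{proof}

Define
\[
M_S(l,t):=\sup_{x,y\in I}\#\{v:|v|\le l,\ |S_vy-x|\le t\}.
\]

\begin{lemma}\label{lem:tangle}
Almost surely, for all large $n$ and $l=\lceil\log^2n\rceil$,
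\[
\log M_S(l,2^{-n^{2/3}})\le l(\log n)^{-1/11}.
\]
\end{lemma}

\begin{proof}
In this proof vertices are computed with $S$, unless we say otherwise.

\emph{Step 1.} Call three paths $(v_0,y),(v_1,y),(v_2,y)$ of length at most $k$ a \emph{$k$-triple} if the following holds for $a=1,2$. First, $|S_{v_a}y-S_{v_0}y|\le\sigma_k^3$. Second, $(v_a,y)$ has an edge at distance more than $2^{2-k}$ from every edge with the same letter in the preceding paths. We claim that almost surely there is no $k$-triple for large $k$.

Move $y$ to a point of a $\sigma_k^3$-net. The endpoints stay within $3\sigma_k^3$, and the two distinguished edges, computed with $S^{[k]}$, are close to no edge of the preceding paths. Fix the net point, the words and all levels other than $k$, and choose two such edges. Integrate first in the variable of the edge of $v_2$, and then in that of $v_1$. By Lemma \ref{lem:dependence}, the probability that the endpoints are this near is at most $(C\sigma_k^2r_{\min}^{-k})^2$. Summing over net points and words gives $C^k\sigma_k$, which is summable in $k$.

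\emph{Step 2.} Let $l_0=\lceil(\log n)^{1/10}\rceil$. We show that $M_S(l_0,2^{-\sqrt n})\le l_0+2$ for large $n$. Otherwise take $l_0+3$ words counted for the same $x,y$, and let $V$ be the set of all their vertices. Then $|V|\le(l_0+3)^2$. Put $k_0=\lceil\log n\rceil$ and $k_{s+1}=5\lceil\theta(n)\rceil k_s$, so that $k_s=n^{o(1)}$ for $s\le|V|^2+1$. For some $s\le|V|^2$, no distance between points of $V$ lies in $(2^{3-k_{s+1}},2^{3-k_s}]$. Write $k=k_s$. Then $V$ splits into classes of diameter at most $\sigma_k^4$ whose mutual distances exceed $2^{3-k}$. The endpoints of our paths lie in one class, which we call $[x]$.

Form a directed graph on the classes, with an arrow labelled $i$ from $[z]$ to $[S_iz]$ for each edge $(i,z)$ of our paths. Arrows with the same source and label have the same target, and we identify them. Our words give $l_0+3$ distinct walks from $[y]$ to $[x]$. Conversely, any walk from $[y]$ spells a word whose vertices lie within $C\sigma_k^4$ of the classes visited.

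Let $v_0$ be a walk from $[y]$ to $[x]$ that repeats no class. Some other walk leaves $v_0$ by a new arrow and later returns to a class of $v_0$. Erase the loops inside this excursion. Let $v_1$ follow $v_0$, make the excursion once, and then follow $v_0$ to $[x]$. The arrows of $v_0$ and $v_1$ carry at most $l_0+2$ walks from $[y]$ to $[x]$ of length at most $l_0$, since such a walk is determined by how often it makes the excursion. So one of our words, $v_2$, uses a further arrow. All three lengths are at most $3|V|+l_0\le k$. We have found a $k$-triple, contrary to Step 1.

\emph{Step 3.} Consider the words counted by $M_S(l,2^{-n^{2/3}})$ for given $x,y$, and let $k=\lceil2\sqrt n\rceil$. They contain no $k$-triple. Hence all their vertices lie within $2^{2-k}$ of the vertices of at most two of them. Cut a word into at most $l/l_0+1$ pieces of length at most $l_0$. The two ends of a piece can be located, up to $2^{2-k}$, in at most $(2l+2)^2$ ways, and then Step 2 leaves at most $l_0+2$ possibilities for the piece. Thus $\log M_S(l,2^{-n^{2/3}})\lesssim(l/l_0)\log l$, which is enough.
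\end{proof}

Suppose that two nonempty words with different first letters had a common fixed point. Their concatenations would make $M_S(l,0)$ grow exponentially, so almost surely this does not happen. Choose $l_1\ge1$ with $\sum_{a>l_1}r_{\max}^a\le\frac12$. By compactness and localizing, we may assume that there is $\gamma_0>0$ such that every realization satisfies
\begin{equation}\label{eq:noloops}
\max\{|S_ux-x|,|S_vx-x|\}>\gamma_0
\end{equation}
for all $x\in I$ and all $u,v$ with $1\le|u|,|v|\le l_1$ and $u_1\ne v_1$.

\begin{lemma}\label{lem:trans}
Let $k$ be large, and fix all levels other than $k$. Let $\Delta=S_uy-S_vy'$, where $u_1\ne v_1$. If $|\Delta|\le2^{-k}$ for some values of the variables of level $k$, then the derivative of $\Delta$ in one of these variables has modulus at least $\sigma_k/2$ for all values. Hence the conditional probability that $|\Delta|\le t$ is $O(t/\sigma_k)$. For $t\le\sigma_k$ it is zero unless $|\Delta|\le C\sigma_k$ for all values.
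\end{lemma}

\begin{proof}
Put $x=S_uy$. Suppose that the first edge of $(u,y)$ is close to the edge of $(v,y')$ in position $a\le l_1+1$. Then $a\ge2$, and the prefix $p$ of $v$ of length $a-1$ satisfies $|S_px-x|\lesssim2^{-k}$. By \eqref{eq:noloops}, this cannot also happen with $u$ and $v$ interchanged. By symmetry we may assume that it does not happen for the first edge of $u$. By \eqref{eq:derivative}, the variable of that edge moves $S_uy$ at rate at least $\sigma_k$, and $S_vy'$ at rate at most $\sigma_k/2$. The last assertion holds because level $k$ changes $\Delta$ by $O(\sigma_k)$.
\end{proof}

We use the following theorem of B\'ar\'any, Simon, Solomyak and \'Spiewak, proved for one parameter in \cite{BSSS} and for several in \cite{BSSS2}. Consider a family of systems on an interval, jointly $C^3$ in the point and in finitely many parameters, with derivatives uniformly bounded away from $0$ and $1$ in modulus. Suppose there is $c>0$ such that, whenever two infinite words with different first letters have projections within $c$, the difference of the projections has parameter gradient of norm at least $c$. Take Gibbs measures whose potentials are uniformly H\"older in the word and in the parameter, with entropy $h$ and Lyapunov exponent $\chi$. Then for almost every parameter the projected measure has Hausdorff dimension $\min\{1,h/\chi\}$, and it is absolutely continuous if $h/\chi>1$.

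\begin{proposition}\label{prop:measures}
Almost surely, the following holds for all rational $q>0$. The measure $\nu_q$ vanishes on sets of dimension less than $\min\{1,\beta^*(\alpha(q))\}$. If $\beta^*(\alpha(q))>1$, it is equivalent to Lebesgue measure on $K$. In particular $K$ has positive measure.
\end{proposition}

\begin{proof}
Take the variables of one large level as parameters. Lemma \ref{lem:trans} extends to infinite words by passing to the limit, so the quoted theorem applies. It remains to deduce equivalence from absolute continuity, which we do as in \cite{MS}. Since $S_u\nu_q\ll\nu_q$, the set $A=\{d\nu_q/dx>0\}$ contains each $S_u(A)$ up to a null set. So $A$ fills a fixed proportion of every small ball centred on $K$, and $K\setminus A$ has no density point.
\end{proof}

\section{A Khintchine inequality}\label{sec:khintchine}

The remaining estimates involve a large integer $n$ and words of length $O(n)$. Put
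\[
j:=\lfloor n/\theta(n)^2\rfloor,\qquad\gamma:=2^{-j},\qquad\sigma:=\sigma_j.
\]
Both $\gamma$ and $\sigma$ are $2^{-o(n)}$. We write $A\lessapprox B$ if $A\le2^{o(j)}B$; a factor $\gamma^c$ outweighs such a loss. Vertices and edges now refer to level $j$, and $\EE'$ denotes expectation in the variables of that level. Let $U_n$ be the event that
\[
\log M_{S^{[j]}}(l,4\gamma)\le l(\log n)^{-1/11},\qquad l=\lceil\log^2n\rceil.
\]
It does not depend on level $j$. By Lemma \ref{lem:tangle}, almost surely it holds for all large $n$.

We condition on the levels below $\sqrt n$. Deleting all the other levels changes $r_w$ and $S_w'$ by factors $1+o(1)$. It changes $\beta(q)$ and $H$ by $o(1/n)$, and $\alpha(q)$ by $o(1)$. Whenever $r_w$, $\beta(q)$, $H$ or $\alpha(q)$ is used to define a set of words or a coefficient, we compute it for this truncated system. Such sets and coefficients are therefore not random. Lemma \ref{lem:trans} at level $\lceil\sqrt n\rceil$ gives
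\begin{equation}\label{eq:trans}
\PP(|S_uy-S_vy'|\le t)\lessapprox t/r_{u\wedge v}
\end{equation}
whenever neither of $u,v$ is a prefix of the other.

Let $\psi$ be bounded and compactly supported, with $N$ \emph{vanishing moments}: $\int t^a\psi(t)\,dt=0$ for $0\le a<N$. A \emph{wave} on the path $(w,y)$ is a random variable
\[
X=\int\psi\Big(\frac{S_wt-x}{\delta}\Big)\,d\tau(t),
\]
or the same integral with an extra factor $S_w'(t)$. Here $|w|\le Cn$, $0<\delta\le2^{-cn}r_w$, and $\tau$ is a signed measure on $I\cap B(y,\gamma/10)$ of total variation at most $2^{Cn}$. These data must not depend on level $j$, with one exception. We may fix an \emph{extra path} $(w_0,y_0)$ and let $x$ be $S_{w_0}y_0$ plus a constant.

A tuple of paths is \emph{covered} if each edge of each entry is close to an edge of another entry, or of the extra path if there is one.

\begin{proposition}\label{prop:K}
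Fix $c,C,A>0$ and an integer $P\ge1$. If $N$ is large enough, then the following holds for large $n$.
\begin{enumerate}[(i)]
\item If $X_1,\dots,X_{2P}$ are waves on a tuple that is not covered, then $|\EE'X_1\cdots X_{2P}|\le2^{-An}$.
\item On $U_n$, for all $y_1,\dots,y_{2P}\in I$ and all nonnegative functions $f_i$ on words of length at most $Cn$,
\[
\sum_{((v_i,y_i))_i\ \mathrm{covered}}\ \prod_{i=1}^{2P}f_i(v_i)\lessapprox\prod_{i=1}^{2P}\Big(\sum_vf_i(v)^2\Big)^{1/2}.
\]
\item On $U_n$, if the $X_w$ are waves on distinct paths $(w,y)$ with the same $y$, then
\[
\EE'\Big(\sum_wX_w\Big)^{2P}\lessapprox\EE'\Big(\sum_wX_w^2\Big)^P+2^{-An}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $s$ be the variable of an edge that violates the covering condition, and let $(w,y)$ be its path. By Lemma \ref{lem:dependence}, neither $x$ nor the other waves depend on $s$. Fix $t$ and all other variables, and put $z_a(s)=S_{w_{a+1}\cdots w_{|w|}}(t)$. Then $z_{a-1}=G_a(z_a)+s\varphi_a(z_a)$ with $\varphi_a\ge0$. The functions $G_a$ and $\varphi_a$ are uniformly bounded in each $C^k$, because $\sigma\gamma^{-k}$ is bounded. It follows that
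\[
1\ge z_{a-1}'\ge S_{w_a}'(z_a)z_a'\ge0.
\]
For $k\ge2$, the difference $z_{a-1}^{(k)}-S_{w_a}'(z_a)z_a^{(k)}$ is a polynomial in $z_a',\dots,z_a^{(k-1)}$ with bounded coefficients and no constant term. Induction on $k$, and along the word, gives $|z_a^{(k)}|\le n^{O(1)}z_a'$. In particular, each $s$-derivative of $S_w'(t)$ is at most $n^{O(1)}$ in modulus. Also $z_0'\gtrsim\sigma r_w$ by Lemma \ref{lem:dependence}.

Now $\psi$ is the $N$th derivative of a bounded function. Integrate by parts $N$ times against the smooth density of $s$. This bounds the mean of the integrand of the wave by $n^{O(1)}(\delta/(\sigma r_w))^N\le2^{-cNn/2}$. The total variation of $\tau$ and the other factors are $2^{O(n)}$, with an exponent independent of $N$.

(ii) Let $Z>0$ be the left side. Choose a covered tuple $V=(V_1,\dots,V_{2P})$ at random, with probability $Z^{-1}\prod f_i(V_i)$. Regard the extra path as a nonrandom entry that precedes all the others. We first prove that Shannon entropy satisfies
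\begin{equation}\label{eq:entropy}
2\Ent(V)\le\sum_i\Ent(V_i)+o(j).
\end{equation}

Cut $V_i$ into blocks of $l$ letters, the last possibly shorter. In each block, mark the smallest interval that contains all edges close to an edge of an earlier entry. The rest of the block consists of at most two intervals, and each of their edges is close to an edge of a later entry. Let $\Theta_i$ record the length of $V_i$ and the positions of all these intervals. Let $A_i$ record the marked letters, and $B_i$ the unmarked ones.

Both end edges of a marked interval are close to edges of earlier entries. So the word $v$ in that interval satisfies $|S_v^{[j]}z-z'|\le4\gamma$ for some vertices $z,z'$ of earlier entries. Given those entries, there are $O(n^2)M_{S^{[j]}}(l,4\gamma)$ possibilities for $v$. The same holds for an unmarked interval, given the later entries. Hence each of
\[
\Ent(\Theta_i),\qquad\Ent(A_i\mid\Theta_i,V_{<i}),\qquad\Ent(B_i\mid\Theta_i,V_{>i})
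\]
is $O\big(\frac nl(\log n+\log M_{S^{[j]}}(l,4\gamma))\big)$, which is $o(j)$ on $U_n$. Therefore
\begin{align*}
\Ent(V_i\mid V_{<i})+\Ent(V_i\mid V_{>i})&\le\Ent(B_i\mid A_i,\Theta_i)+\Ent(A_i\mid\Theta_i)+o(j)\\
&\le\Ent(V_i)+o(j).
\end{align*}
Summing over $i$, and using the chain rule in both orders, gives \eqref{eq:entropy}. Writing $\mathbf E$ for the mean over $V$, we conclude by Jensen's inequality that
\begin{align*}
\log Z&=\Ent(V)+\sum_i\mathbf E\log f_i(V_i)\\
&\le\frac12\sum_i\big(\Ent(V_i)+\mathbf E\log f_i(V_i)^2\big)+o(j)\\
&\le\frac12\sum_i\log\sum_vf_i(v)^2+o(j).
\end{align*}

(iii) Expand the power. Apply (i), with a larger $A$, to the $2^{O(n)}$ tuples that are not covered. Apply (ii) with $f_i(w)=|X_w|$ to the others, before taking the expectation.
\end{proof}

\section{Proof of the upper bound}\label{sec:upper}

Write $\psi_\delta(t)=\delta^{-1}\psi(t/\delta)$. Let $R(x,\rho)$ be the maximum of $1$ and the numbers
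\[
|d_u|r_u^{-H},\qquad\text{where }r_u\ge\rho\text{ and }\dist(x,I_u)\le2r_u.
\]
Define $R_0(x,\rho)$ in the same way, but with the stronger condition $\dist(x,I_u)\le\rho$.

\begin{proposition}\label{prop:upper}
Almost surely, $F$ is continuous for every $g\in\GG$, and for every $\eps>0$ there is $C$ such that
\[
\osc(F;x,\rho)\le C\rho^{H-\eps}R(x,\rho)\qquad\text{for all }x\in\RR,\ 0<\rho<1.
\]
\end{proposition}

\begin{proof}
Fix a large integer $T$. We will choose $P$ large in terms of $T$, and then $N$. Let $\Phi\in C_c^\infty(-\frac12,\frac12)$ be even, with integral $1$ and with moments of orders $1,\dots,N-1$ equal to zero.

Put $\delta=2^{-n}$ and $r=\delta^{1/(T+1)}$. Split $W(r)$ into $O(n)$ classes, on each of which $|d_w|$ is constant up to a factor $2$. Fix a sequence of classes $A_1,\dots,A_T$, with $|d_w|\asymp e_t$ on $A_t$. For $0\le t\le T$, let $V_t=A_1\cdots A_t$ be the set of concatenations. Put
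\begin{gather*}
a_t:=r|A_t|,\qquad B_t:=\max_{0\le s\le t}a_{s+1}\cdots a_t\ge1,\\
\mathcal N_t:=\sup_{x,y}\#\{w\in V_t:|S_wy-x|\le r^t\}.
\end{gather*}
We work on $U_n$, and $\|\cdot\|$ is the $L^{2P}$ norm for $\EE'$.

\emph{Step 1.} We show that $\Lambda:=\max_t\|\mathcal N_t\|/B_t$ is at most $r^{-7}$. Note that $\Lambda\ge1$, since $\mathcal N_0=1$. Let $r^{s+2}<\xi\le r^{s+1}$, and let $\psi$ have $N$ vanishing moments, bounded support and bounded $C^1$ norm. Then
\begin{equation}\label{eq:sup}
\Big\|\sup_{x,y}\Big|\sum_{u\in V_s}\psi\Big(\frac{S_uy-x}\xi\Big)\Big|\Big\|\le r^{-1}(\Lambda B_s)^{1/2}.
\end{equation}
Indeed, the sum has Lipschitz constant $2^{O(n)}$ in $(x,y)$. Up to an error of $1$, the supremum may therefore be taken over $2^{O(n)}$ points. This costs a factor $2^{O(n/P)}$, which is at most $r^{-1/2}$ for large $P$. At each point we apply Proposition \ref{prop:K}(iii).

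For $t\ge1$, let $\chi\ge0$ be a smooth bump at scale $r^t$ that equals $1$ on $[-r^t,r^t]$. Telescoping the convolutions $\chi*\Phi_\xi$ gives
\[
\chi=\sum_\xi\frac{r^t}\xi\,\psi^\xi(\cdot/\xi)+O(r^{t-1}).
\]
Here $\xi$ runs over the numbers $2^ir^t\le r$ with $i\ge0$, and the $\psi^\xi$ satisfy the conditions of \eqref{eq:sup} uniformly. Sum this identity at the points $S_wy-x$, $w\in V_t$. For a given $\xi$, choose $s<t$ with $r^{s+2}<\xi\le r^{s+1}$, and write $w=uv$ with $u\in V_s$. For each $v$, bound the sum over $u$ by the supremum in \eqref{eq:sup}. Since $a_{s+1}\cdots a_tB_s\le B_t$, we get
\[
\|\mathcal N_t\|\lesssim nr^{-3}\max_{s<t}a_{s+1}\cdots a_t(\Lambda B_s)^{1/2}\le nr^{-3}\Lambda^{1/2}B_t.
\]
Hence $\Lambda\lesssim n^2r^{-6}$.

\emph{Step 2.} Let $\psi$ be smooth and supported in $[-1,1]$, with $N$ vanishing moments. Put
\[
Z(x,y):=\sum_{w\in V_T}d_wS_w'(y)\psi_\delta(S_wy-x).
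\]
The proof of \eqref{eq:sup} gives $\|\sup|Z|\|\lesssim r^{-2}e_1\cdots e_T(\Lambda B_T)^{1/2}$. By Markov's inequality and the Borel--Cantelli lemma, almost surely
\[
\sup|Z|\le r^{-6}e_1\cdots e_TB_T^{1/2}
\]
for all large $n$ and all $O(n^T)$ sequences of classes.

Let $s$ attain the maximum in $B_T$. By \eqref{eq:gibbs} and \eqref{eq:qstar}, $e_t^{q_*}a_t\lesssim r^{q_*H}$. Since $B_T^{1/2}\le B_T^{1/q_*}$, it follows that
\[
\sup|Z|\lesssim r^{-6}e_1\cdots e_s\,r^{(T-s)H}.
\]
If $Z(x,y)\ne0$, then $\dist(x,I_u)\le\delta$ for some $u\in V_s$. This word has $|d_u|\asymp e_1\cdots e_s$ and $r_u\asymp r^s$. Therefore $|Z(x,y)|\lesssim r^{-6-H}\delta^HR_0(x,\delta)$.

Now iterate \eqref{eq:main} up to the set $W(r)^T$ of $T$-fold concatenations:
\[
F=\sum_{w\in W(r)^T}d_w\,F\circ S_w^{-1}+\sum_pd_p\,g\circ S_p^{-1},
\]
where $p$ runs over the proper prefixes of these words. Integrate against $\psi_\delta(\cdot-x)$. The first sum gives the integrals $\int F(y)Z(x,y)\,dy$, one for each sequence of classes. Each of the $2^{O(n)}$ terms of the second sum gives $O((\delta/r_p)^N)=O(r^N)$. If $T$ is large in terms of $\eps$, and $N$ is large enough, we obtain
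\begin{equation}\label{eq:coefficient}
\Big|\int F(t)\psi_\delta(t-x)\,dt\Big|\le C\delta^{H-\eps}R_0(x,\delta),\qquad\delta=2^{-n},\ n\ge1.
\end{equation}
Only the constant depends on $g$.

\emph{Step 3.} Take $\psi=\Phi-\Phi_2$, so that $F=F*\Phi+\sum_{n\ge1}F*\psi_{2^{-n}}$ in $L^1$. Let $|x'-x|\le\rho$. If $\delta\ge\rho$, then $R_0(x',\delta)\le R(x,\rho)$. By \eqref{eq:coefficient} for the $N_*$th derivative of $\psi$, and Taylor's theorem,
\[
\osc(F*\psi_\delta;x,\rho)\lesssim(\rho/\delta)^{N_*}\delta^{H-\eps}R(x,\rho).
\]
If $\delta<\rho$, then for a fixed $c\in(0,H]$,
\[
\delta^HR_0(x',\delta)\lesssim(\delta/\rho)^c\rho^HR(x,\rho).
\]
To see this, replace a word $u$ with $r_u<\rho$ by its longest prefix $p$ with $r_p\ge\rho$, and use $|d_u|\lesssim|d_p|(r_u/\rho)^c$. We may assume $\eps<c$. Then the series for $F$ converges uniformly, and summing over $\delta$ completes the proof.
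\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
By \eqref{eq:gibbs}, $|d_u|\lesssim r_u^{-\beta(q)/q}$ for every $q>0$, and $-\beta(q)/q\to\alpha_{\min}$. So $\osc(F;x,\rho)\lesssim\rho^\alpha$, uniformly in $x$, for each $\alpha<\min\{\alpha_{\min},H\}$. This is (i).

If $\alpha_F(x)<\alpha'<H$, then Proposition \ref{prop:upper} and \eqref{eq:osc} give infinitely many words $u$ with $|d_u|\ge r_u^{\alpha'}$ and $\dist(x,I_u)\le2r_u$. For $q\ge0$ and $s>q\alpha'+\beta(q)$,
\[
\sum_{|d_u|\ge r_u^{\alpha'}}r_u^s\le\sum_u|d_u|^qr_u^{s-q\alpha'}<\infty.
\]
So these $x$ form a set of dimension at most $q\alpha'+\beta(q)$, which is empty if that number is negative. Let $\alpha'\downarrow\alpha$ and take the infimum over $q\ge0$. It equals $\beta^*(\alpha)$ because $\alpha<\alpha(0)$.
\end{proof}

\section{Proof of the lower bound}\label{sec:lower}

We must show that there is no more cancellation than Proposition \ref{prop:upper} provides. We do this first for rapidly oscillating $g$.

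Fix small numbers $b,\kappa>0$, and then a large $N\ge N_*$. Put
\[
\rho:=2^{-n},\qquad L:=\rho^{-\kappa},\qquad\delta:=\rho/L.
\]
Constants $C$ in exponents of $L$ will not depend on $b$, $\kappa$ or $N$. Let $\psi\ne0$ be smooth and supported in $[-1,1]$, with $N$ vanishing moments. Let $I_1\subset(0,1)$ be a compact interval whose interior contains $I_0$. For $y\in I_1$, put $g_y(t):=\psi(L(t-y))$ and
\begin{gather*}
Y(x,y):=\int F_{g_y}(t)\psi_\delta(t-x)\,dt=\sum_wd_wT_w(x,y),\\
T_w(x,y):=\int g_y(t)\psi_\delta(S_wt-x)S_w'(t)\,dt.
\end{gather*}
Write $\lambda_w:=r_w/\rho$ and $\mathcal W:=\{w:L^{-b}\le\lambda_w\le L^b\}$.

The vanishing moments of the narrower factor give $|T_w|\lesssim\lambda_w^{-N}$ if $\lambda_w\ge1$, and $|T_w|\lesssim\lambda_w(\lambda_w+1/L)^N$ if $\lambda_w\le1$. There are $2^{O(n)}$ words of the first kind, and $\sum|d_w|r_w<\infty$. So for large $N$ the words outside $\mathcal W$ contribute less than any prescribed power of $\rho$ to $Y$, and we ignore them. For $w\in\mathcal W$, the variable $T_w$ is a wave on $(w,y)$, and
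\begin{equation}\label{eq:T}
\begin{gathered}
|T_w|\lesssim\Gamma_w:=\min\{\lambda_w,\lambda_w^{-1}\}^N,\\
T_w=0\quad\text{unless}\quad|S_wy-x|\le C\delta(1+\lambda_w).
\end{gathered}
\end{equation}
For $w\in W(\rho)$, Taylor's theorem gives
\begin{equation}\label{eq:mainterm}
T_w(x,y)=\lambda\int\psi(s)\,\psi\Big(\lambda s+\frac{S_wy-x}\delta\Big)\,ds+o(1),\qquad\lambda=\frac{S_w'(y)}\rho\asymp1.
\end{equation}
For each $\lambda$, this integral is not identically zero as a function of $(S_wy-x)/\delta$, because $\widehat\psi$ is a nonzero entire function.

The first proposition covers the case in which a single term dominates. Let $y_0$ be an endpoint of $I_1$.

\begin{proposition}\label{prop:single}
Let $q>0$. On the event $\alpha(q)<H+b\kappa$,
\[
\nu_q\{x:\osc(F_{g_{y_0}};x,2\rho)\ge\rho^{\alpha(q)}L^{-2}\}\to1\quad\text{in probability}.
\]
\end{proposition}

\begin{proof}
Call $w\in W(\rho)$ \emph{regular} if $|d_w|\ge\rho^{\alpha(q)}/L$ and
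\[
|d_p|r_p^{-H}\le L^b|d_w|r_w^{-H}\qquad\text{for all }p\le w.
\]
Along $\mu_q$-almost every infinite word, $|d_p|=r_p^{\alpha(q)}2^{o(n)}$ uniformly for prefixes of length $O(n)$. So on the given event, the total $\mu_q$-measure of the regular words tends to $1$.

Fix a regular $w$. By \eqref{eq:mainterm} there is a nonrandom $a=O(1)$ such that $|T_w(x,y_0)|\ge c$ at $x=S_wy_0+a\delta$. If $v\in\mathcal W$ and $T_v(x,y_0)\ne0$, then $|S_vy_0-S_wy_0|\lesssim\delta L^b$. This is impossible if one of $v,w$ is a proper prefix of the other, since $y_0\notin I_0$ makes that distance at least $c\rho$. So \eqref{eq:trans} gives
\[
\PP(T_v(x,y_0)\ne0)\lessapprox\delta L^b/r_{v\wedge w}\qquad\text{for }v\ne w.
\]
For the words with $|d_v|>|d_w|$ we use the union bound. For the others we use Chebyshev's inequality and Proposition \ref{prop:K}(iii), with $P=1$ and extra path $(w,y_0)$. Since $\min\{1,t^2\}\le t^{q_*}$, we get, up to a negligible term,
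\begin{align*}
\PP\big(U_n,\ |Y(x,y_0)|<\tfrac c2|d_w|\big)&\lessapprox\sum_{p\le w}\frac{\delta L^b}{r_p}\sum_{v\in\mathcal W,\ v\ge p}\Big|\frac{d_v}{d_w}\Big|^{q_*}\\
&\lesssim L^{-1+Cb}\sum_{p\le w}\Big(\frac{|d_p|(\rho/r_p)^H}{|d_w|}\Big)^{q_*}.
\end{align*}
The second line uses \eqref{eq:gibbs} and \eqref{eq:qstar}. For small $b$, regularity shows that the probability is at most $L^{-1/2}$.

Up to a constant factor, $\mu_q[w]$ is determined by the levels below $\sqrt n$. So the total measure of the regular words with $|Y(x,y_0)|<\frac c2|d_w|$ tends to zero in probability. For the remaining regular words, $\osc(F_{g_{y_0}};x',2\rho)\gtrsim|Y(x,y_0)|\gtrsim|d_w|$ for all $x'\in I_w$.
\end{proof}

In a crowded system no single term dominates. We show instead that the mean square of $Y$ in $y$ is close to its diagonal part.

\begin{proposition}\label{prop:many}
On the event that $S$ is crowded,
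\[
\nu_2\Big\{x:\int_{I_1}Y(x,y)^2\,dy\ge\rho^{2H}L^{-2}\Big\}\to1\quad\text{in probability}.
\]
\end{proposition}

\begin{proof}
By localizing, we may assume that all realizations are crowded and satisfy $1-\beta(q)>q(H+c_0)$ for some fixed $q>2$ and $c_0>0$. Write $\beta=\beta(2)=1-2H$.

\emph{Step 1: Notation.} Put $X_w:=(\rho^\beta/\delta)^{1/2}d_wT_w$. On the set of paths $\mathcal P:=\mathcal W\times I_1$, consider the measure $d\Pi:=\rho^\beta d_w^2\Gamma_w\,dy$. For $\mathcal A\subset\mathcal P$, define
\[
\mathcal E_{\mathcal A}(x):=\int\Big(\sum_{w:(w,y)\in\mathcal A}X_w\Big)^2dy,\qquad Q_{\mathcal A}(x):=\int\sum_{w:(w,y)\in\mathcal A}X_w^2\,dy.
\]
By \eqref{eq:T}, $\int Q_{\mathcal A}\,dx\lesssim\Pi(\mathcal A)$. By \eqref{eq:mainterm}, $\int T_w^2\,dy\gtrsim1/L$ if $w\in W(\rho)$ and $\dist(x,S_wK)\le c\rho$. Hence
\[
Q_{\mathcal P}(x)\gtrsim\nu_2(B(x,c\rho))/\rho.
\]
Almost surely $\nu_2$ is absolutely continuous, so the right side has a positive limit $\nu_2$-almost everywhere. Since $\delta\rho^{-\beta}=\rho^{2H}/L$, it is enough to prove that
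\begin{equation}\label{eq:goal}
\sqrt{\mathcal E_{\mathcal P}}-\sqrt{Q_{\mathcal P}}\to0\quad\text{in measure for }\PP\times dx.
\end{equation}

For every word $p$ and point $z$ we have
\begin{equation}\label{eq:Pi}
\begin{aligned}
\Pi\{(w,y):w\ge p\}&\lesssim d_p^2r_p^\beta,\\
\Pi\{(ps,y):|S_s^{[j]}y-z|\le C\gamma\}&\lesssim\gamma^cd_p^2r_p^\beta.
\end{aligned}
\end{equation}
Indeed, $d\Pi=d_w^2r_w^\beta\cdot\lambda_w^{-\beta}\Gamma_w\,dy$, and the factor $\lambda_w^{-\beta}\Gamma_w$ is summable over dyadic values of $\lambda_w$. So the first bound follows from \eqref{eq:gibbs}. For the second, give the pair $(s,y)$ the weight $d_s^2r_s^\beta\,dy$. The relevant pairs with $r_s\asymp r$ have total weight at most
\[
C\min\{\gamma/r,\ \nu_2(B(z,C\gamma+Cr))\}\lesssim\gamma^c,
\]
by \eqref{eq:frostman}.

\emph{Step 2: Removing exceptional paths.} Call $p$ \emph{heavy} if $|d_p|>r_p^{H+c_0}$. The sum of $r_p$ over heavy words is at most $\sum|d_p|^qr_p^{1-q(H+c_0)}<\infty$. So outside a set of $x$ of measure $o(1)$, only paths with no heavy prefix of length at least $\sqrt n$ contribute. Let $\mathcal P_1$ be the set of these paths. For $(u,y)\in\mathcal P_1$,
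\begin{equation}\label{eq:light}
\sum_{p\le u}d_p^2r_p^{-2H}\lessapprox1,\qquad\sum_{p\le u,\ r_p\le L^{-1/2}}d_p^2r_p^{-2H}\lesssim L^{-c_0}.
\end{equation}

A path \emph{returns} if two of its vertices, in different positions, are within $2\gamma$. Then $w=pts$ with $t$ nonempty, and $S_s^{[j]}y$ is within $C\gamma$ of the fixed point of $S_t^{[j]}$. By \eqref{eq:Pi}, the set $\mathcal B$ of returning paths in $\mathcal P_1$ has $\Pi(\mathcal B)\lesssim n^2\gamma^c$. Proposition \ref{prop:K}(iii) then shows that $\EE\,1_{U_n}\int(\mathcal E_{\mathcal B}+Q_{\mathcal B})\,dx\to0$. So \eqref{eq:goal} will follow if $\mathcal E_{\mathcal R}-Q_{\mathcal R}\to0$ in measure, where $\mathcal R:=\mathcal P_1\setminus\mathcal B$.

\emph{Step 3: Two second moments.} Call the vertex given by $w=ps$ \emph{deep} if $r_p\le1/L$. Partition $I$ into intervals $J$ of length $\gamma$, and let $\mathcal D_J$ be the set of paths in $\mathcal R$ with a deep vertex in $J$. We claim that
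\begin{equation}\label{eq:second}
\EE\int Q_{\mathcal R}^2\,dx\lessapprox1,\qquad\EE\int\sum_JQ_{\mathcal D_J}^2\,dx\lessapprox\gamma^c.
\end{equation}
By \eqref{eq:T},
\[
\int Q_{\mathcal A}^2\,dx\lesssim\iint_{\mathcal A\times\mathcal A}\mathcal K\,d\Pi(u,y)\,d\Pi(v,y'),\qquad\mathcal K:=t^{-1}1\{|S_uy-S_vy'|\le t\},
\]
where $t=C\delta(1+\lambda_u+\lambda_v)$. Put $p=u\wedge v$. Then $\EE\iint\mathcal K\,dy\,dy'\lessapprox1/r_p$. This follows from \eqref{eq:trans}, or from the integration in $y,y'$ if one word is a prefix of the other. By \eqref{eq:Pi}, for fixed $u$ the words $v$ with a given $p$ contribute $\lessapprox d_p^2r_p^{-2H}$. Taking $\mathcal A=\mathcal P_1$ and using \eqref{eq:light} proves the first claim.

For the second claim, at the cost of a factor $O(n)$ we need only integrate $\mathcal K$ over the pairs in which $(v,y')$ has a deep vertex within $\gamma$ of a vertex of $(u,y)$. By \eqref{eq:light}, the pairs with $r_p\le L^{-1/2}$ contribute $\lessapprox L^{-c_0}$ even without this condition. Suppose $r_p>L^{-1/2}$, and let $v^*$ be the prefix of $v$ in $W(1/L)$. Then $u\wedge v^*=p$, and both $t$ and $r_{v^*}$ are $o(\sigma r_p)$. Lemma \ref{lem:trans} at level $j$ gives
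\[
\EE'\mathcal K\lesssim(\sigma r_p)^{-1}\,\EE'1\{|S_uy-S_{v^*}(0)|\le C\sigma r_p\}.
\]
The right side depends on $(v,y')$ only through $v^*$, and the condition on vertices does not involve level $j$. By \eqref{eq:Pi}, the paths that extend $v^*$ and meet that condition have measure $O(n^2\gamma^cd_{v^*}^2r_{v^*}^\beta)$. After integrating over them, we take the full expectation and use \eqref{eq:trans}. For fixed $u$, the result is
\[
\lessapprox\gamma^c\sum_{v^*}d_{v^*}^2r_{v^*}^\beta/r_{u\wedge v^*}\lesssim\gamma^c\sum_{p\le u}d_p^2r_p^{-2H}.
\]
With \eqref{eq:light}, this proves \eqref{eq:second}.

\emph{Step 4: The off-diagonal terms.} We have $\mathcal E_{\mathcal R}-Q_{\mathcal R}=\int\sum X_uX_v\,dy$, where the sum is over $u\ne v$ with $(u,y),(v,y)\in\mathcal R$. Write $u=\tilde us$ and $v=\tilde vs$, with $s$ the longest common suffix. We split the sum in two.

\emph{Case 1: $\max\{r_{\tilde u},r_{\tilde v}\}>1/L$.} Since $u,v\in\mathcal W$, both $r_{\tilde u}$ and $r_{\tilde v}$ exceed $L^{-2}$. So each $u$ has at most $L^C$ partners $v$, and $|d_v|\le L^C|d_u|$. A nonzero term requires $|S_uy-S_vy|\lesssim\delta L^b$. If one of $\tilde u,\tilde v$ were a prefix of the other, the longer path would have two vertices within $C\rho L^2+C\sigma<\gamma$, so it would return. Hence neither is a prefix of the other, and $r_{u\wedge v}\ge L^{-2}$. By \eqref{eq:trans}, these terms have total $L^1(\PP\times dx)$ norm $\lessapprox L^C\delta\,\Pi(\mathcal P)$. This tends to zero for small $\kappa$.

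\emph{Case 2: $r_{\tilde u},r_{\tilde v}\le1/L$.} Let $\Omega(x)$ be the contribution of these terms. Expand $\Omega^2$ into quadruples $(u,y),(v,y),(u',y'),(v',y')$. By Proposition \ref{prop:K}(i), only covered quadruples matter.

The first two paths share the deep vertex $z=S_s^{[j]}y$, and their edges at $z$ have different letters. Since $(v,y)$ does not return, none of its edges is close to the edge of $(u,y)$ at $z$. So in a covered quadruple, $(u',y')$ or $(v',y')$ has a vertex within $2\gamma$ of $z$.

Let $\mathcal R_J$ be the set of paths in $\mathcal R$ with a vertex within $2\gamma$ of $J$. Group the quadruples by the interval $J$ that contains $z$. Proposition \ref{prop:K}(ii) and the Cauchy--Schwarz inequality in $y'$ give, on $U_n$ and up to a negligible term,
\[
\EE'\Omega^2\lessapprox\EE'\sum_JQ_{\mathcal D_J}Q_{\mathcal R_J}^{1/2}Q_{\mathcal R}^{1/2}\lessapprox\EE'\Big[Q_{\mathcal R}\Big(\sum_JQ_{\mathcal D_J}^2\Big)^{1/2}\Big].
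\]
The last step uses $\sum_JQ_{\mathcal R_J}\lesssim nQ_{\mathcal R}$. By \eqref{eq:second}, $\EE\,1_{U_n}\int\Omega^2\,dx\lessapprox\gamma^{c/2}$, so this expectation tends to zero. This proves \eqref{eq:goal}.
\end{proof}

We now pass to a fixed $g$. Call a probability measure $\nu$ \emph{$\alpha$-rough} if for all $k$ and $\eps>0$ there are $\rho<\eps$ and $g\in\GG$ with $\|g\|_{C^k}\le1$ such that
\[
\nu\{x:\osc(F_g;x,\rho)>\rho^{\alpha+\eps}\}>1-\eps.
\]

\begin{lemma}\label{lem:generic}
Almost surely, the following holds for all $g$ in a residual and prevalent subset of $\GG$. We have $\alpha_F\le H$ almost everywhere on $K$. Moreover, $\alpha_F\le\alpha(q)$ holds $\nu_q$-almost everywhere, for each rational $q$ with $\alpha(q)<H$.
\end{lemma}

\begin{proof}
For rational $q$ and small rational $\kappa$, the convergence in the last two propositions holds almost surely along a subsequence. Given $k$ and $\eps$, we take $\kappa$ much smaller than $\eps/(k+5)$.

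Since $\|g_{y_0}\|_{C^k}\lesssim L^k$, Proposition \ref{prop:single} shows that $\nu_q$ is $\alpha(q)$-rough if $\alpha(q)<H$. We claim that normalized Lebesgue measure on $K$ is $H$-rough. If $S$ is not crowded, apply Proposition \ref{prop:single} to a rational $q<q_*$ with $\alpha(q)<H+b\kappa$. This $\nu_q$ is equivalent to Lebesgue measure on $K$, by Proposition \ref{prop:measures}.

If $S$ is crowded, the same equivalence holds for $\nu_2$. Let $g=\int_{I_1}g_y\,dB(y)$, where $B$ is an auxiliary Brownian motion. By Sobolev's inequality, the mean of $\|g\|_{C^k}$ is $O(L^{k+1})$. Also $\int F_g(t)\psi_\delta(t-x)\,dt$ is Gaussian with variance $\int Y(x,y)^2\,dy$. So by Proposition \ref{prop:many}, some realization has $\|g\|_{C^k}\le L^{k+2}$ and $\osc(F_g;x,\rho)\ge\rho^HL^{-2}$ on a set of $\nu_2$-measure $1-o(1)$. This proves the claim.

Now let $\nu$ be $\alpha$-rough with $\alpha\le H$, and put
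\[
O(g,\alpha,\eps):=\{x:\osc(F_g;x,\rho)>\rho^{\alpha+\eps}\text{ for some }\rho<\eps\}.
\]
The map $g\mapsto F_g$ is continuous into $L^1$, so $g\mapsto\osc(F_g;x,\rho)$ is a lower semicontinuous seminorm. By Fatou's lemma, the set $\GG_\eps:=\{g:\nu(O(g,\alpha,\eps))>1-\eps\}$ is open.

It is also dense. Fix $g_0$, $k$, $s>0$ and an integer $M>2/\eps$. Take $g$ and $\rho$ from the definition of roughness, with a very small $\eps'$ in place of $\eps$. Consider the functions $g_0+(is/M)g$ for $1\le i\le M$. At each point where $\osc(F_g;x,\rho)>\rho^{\alpha+\eps'}$, at most one of them gives an oscillation of at most $\rho^{\alpha+\eps}$. So one of them belongs to $\GG_\eps$.

By Baire's theorem and \eqref{eq:osc}, a dense $G_\delta$ set of $g$ satisfies $\alpha_F\le\alpha$ $\nu$-almost everywhere, for all of our countably many pairs $(\nu,\alpha)$. Let $g_*$ be one such function, and let $g_0$ be arbitrary. The sets $\{x:\alpha_{F_{g_0+tg_*}}(x)>\alpha\}$, $t\in\RR$, are pairwise disjoint up to $\nu$-null sets. So only countably many $t$ are exceptional, which proves prevalence.
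\end{proof}

The next lemma extends the conclusion from countably many exponents to all of them.

\begin{lemma}\label{lem:cantor}
Let $\tau_k$ be probability measures on $K$ that vanish on sets of dimension less than $s_k$, where $0<s_k\to s$. Let $O_k$ be open sets with $S_u\tau_k(O_k)=1$ for every word $u$. Then there is a probability measure that vanishes on sets of dimension less than $s$, and for which almost every point lies in all but finitely many $O_k$.
\end{lemma}

\begin{proof}
Choose $0<t_k<s_k$ with $t_k\to s$. After restricting and normalizing $\tau_k$, we may assume $\tau_k(B(x,r))\le C_kr^{t_k}$. Let $\pi_1=\tau_1$ and $\rho_1=1$. Given $\pi_k$, choose $\rho_{k+1}\le\rho_k/2$, and assign to each $x\in K$ the first word $u\in W(\rho_{k+1})$ with $x\in S_uK$. Form $\pi_{k+1}$ by spreading the mass at $x$ according to $S_u\tau_{k+1}$. No mass moves by more than $\rho_{k+1}$, so the $\pi_k$ converge to a measure $\pi$.

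Each $\pi_k$ is a finite combination of measures $S_u\tau_k$. Hence $\pi_k(O_k)=1$ and $\pi_k(B(x,r))\le C_k'r^{t_k}$. For $r\le\rho_{k+1}$ it follows that
\[
\pi_{k+1}(B(x,3r))\le C_k''\rho_{k+1}^{t_k}(r/\rho_{k+1})^{t_{k+1}}\le C_k''r^{\min\{t_k,t_{k+1}\}},
\]
where $C_k''$ does not depend on $\rho_{k+1}$. Choose $\rho_{k+1}$ so small that $C_k''\le\rho_{k+1}^{-1/k}$, and that $\pi_k$ gives mass at most $2^{-k}$ to the points within $3\rho_{k+1}$ of the complement of $O_k$. Then $\pi(O_k)\ge1-2^{-k}$. For $\rho_{k+2}\le r\le\rho_{k+1}$ we have $\pi(B(x,r))\le\pi_{k+1}(B(x,3r))\le r^{s-o(1)}$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)(i) and (ii)]
Let $g$ be as in Lemma \ref{lem:generic}. By part (a), the set $\{\alpha_F<H\}$ is a countable union of sets of dimension less than $1$. Together with the lemma and Proposition \ref{prop:measures}, this gives (i) and $D(H)=1$.

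Let $\alpha<H$. If $\alpha<\alpha_{\min}$, both sides of (ii) equal $-\infty$. Otherwise choose rationals $q_k$ with $\alpha(q_k)<H$ and $\alpha(q_k)\to\alpha$. Apply Lemma \ref{lem:cantor} to $\tau_k=\nu_{q_k}$ and $O_k=O(g,\alpha(q_k),1/k)$; its hypothesis holds because $S_u\nu_q\ll\nu_q$. We obtain a probability measure on $\{\alpha_F\le\alpha\}$ that vanishes on sets of dimension less than $\beta^*(\alpha)$. By part (a), $\{\alpha_F<\alpha\}$ is a countable union of such sets. So $D(\alpha)\ge\beta^*(\alpha)$, and part (a) gives the reverse inequality.
\end{proof}

\section{The scaling function and the Frisch--Parisi formula}\label{sec:scaling}

Put $f(q):=1-\beta(q)-qH$. This function is concave, with $f(q_*)=0$ and $f'(q)=\alpha(q)-H$. It is nonnegative between $q_*$ and $q_0$, and negative beyond $q_0$.

\begin{proof}[Proof of Theorem \ref{thm:main}(b)(iii)]
Let $q'=\max\{q,q_*\}$. Since $R\ge1$, Proposition \ref{prop:upper} and \eqref{eq:gibbs} give
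\begin{align*}
\int\osc(F;x,\rho)^q\,dx&\lesssim\rho^{qH-\eps}\sum_{r_u\ge\rho}r_u\big(|d_u|r_u^{-H}\big)^{q'}\\
&\lesssim\rho^{qH-2\eps+\min\{0,f(q')\}}.
\end{align*}
So $\eta(q)$ is at least the stated value.

Conversely, the points with $\osc(F;x,2^{-n})>2^{-n\alpha'}$ can be covered by $O(2^{n(q\alpha'+1-\eta(q)+\eps)})$ intervals of length $2^{-n}$, by Markov's inequality at radius $2^{1-n}$. With \eqref{eq:osc}, this gives $D(\alpha)\le q\alpha+1-\eta(q)$ for all $\alpha\le H$. Taking $\alpha=H$ yields $\eta(q)\le qH$. If $q>q_0$, then $\alpha(q)<H$, and taking $\alpha=\alpha(q)$ yields $\eta(q)\le1-\beta(q)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:FP}]
If $\alpha_{\min}\ge H$, then $f$ is nondecreasing and $q_0=\infty$. Both sides of \eqref{eq:FP} equal $-\infty$ for $\alpha<H$, and $1$ for $\alpha=H$.

If $\alpha_{\min}<H$, then $q_0<\infty$ and $\alpha(q_0)\le H$. The right side of \eqref{eq:FP} equals $\beta^*(\alpha)$ for $\alpha\le\alpha(q_0)$. For $\alpha(q_0)<\alpha\le H$, it equals
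\[
1-q_0(H-\alpha)=q_0\alpha+\beta(q_0)>\beta^*(\alpha).
\]
So \eqref{eq:FP} fails exactly on $(\alpha(q_0),H)$. This interval is nonempty if and only if $f$ takes a positive value, that is, if and only if $S$ is crowded. In that case $\beta^*(H)=1-\max f<1$, which is the jump.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Allaart18}
{\sc P. C. Allaart}, Differentiability and H\"older spectra of a class of self-affine functions. {\em Adv. Math.} {\bf 328} (2018), 1--39.

\bibitem{Allaart}
{\sc P. C. Allaart}, The pointwise H\"older spectrum of general self-affine functions on an interval. {\em arXiv:1907.09660}, 2019.

\bibitem{BKK}
{\sc B. B\'ar\'any, G. Kiss} and {\sc I. Kolossv\'ary}, Pointwise regularity of parameterized affine zipper fractal curves. {\em Nonlinearity} {\bf 31} (2018), 1705--1733.

\bibitem{BR}
{\sc B. B\'ar\'any} and {\sc M. Rams}, Smoothness of random self-similar measures on the line and the existence of interior points. {\em arXiv:2412.06008}, 2024.

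\bibitem{BSSS}
{\sc B. B\'ar\'any, K. Simon, B. Solomyak} and {\sc A. \'Spiewak}, Typical absolute continuity for classes of dynamically defined measures. {\em Adv. Math.} {\bf 399} (2022), 108258.

\bibitem{BSSS2}
{\sc B. B\'ar\'any, K. Simon, B. Solomyak} and {\sc A. \'Spiewak}, Typical dimension and absolute continuity for classes of dynamically defined measures, Part II: exposition and extensions. {\em arXiv:2405.06466}, 2024.

\bibitem{BF}
{\sc J. Barral} and {\sc D.-J. Feng}, On multifractal formalism for self-similar measures with overlaps. {\em arXiv:2002.02319}, 2020.

\bibitem{Bedford}
{\sc T. Bedford}, H\"older exponents and box dimension for self-affine fractal functions. {\em Constr. Approx.} {\bf 5} (1989), 33--48.

\bibitem{BenSlimane}
{\sc M. Ben Slimane}, Multifractal formalism for selfsimilar functions under the action of nonlinear dynamical systems. {\em Constr. Approx.} {\bf 15} (1999), 209--240.

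\bibitem{Bowen}
{\sc R. Bowen}, {\em Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms}. Lecture Notes in Math. 470, Springer, 1975.

\bibitem{DL}
{\sc I. Daubechies} and {\sc J. C. Lagarias}, Two-scale difference equations I. Existence and global regularity of solutions. {\em SIAM J. Math. Anal.} {\bf 22} (1991), 1388--1410.

\bibitem{DL2}
{\sc I. Daubechies} and {\sc J. C. Lagarias}, On the thermodynamic formalism for multifractal functions. {\em Rev. Math. Phys.} {\bf 6} (1994), 1033--1070.

\bibitem{DES}
{\sc B. Derrida, M. R. Evans} and {\sc E. R. Speer}, Mean field theory of directed polymers with random complex weights. {\em Comm. Math. Phys.} {\bf 156} (1993), 221--244.

\bibitem{Dubuc}
{\sc S. Dubuc}, Non-differentiability and H\"older properties of self-affine functions. {\em Expo. Math.} {\bf 36} (2018), 119--142.

\bibitem{Erdos}
{\sc P. Erd\H{o}s}, On a family of symmetric Bernoulli convolutions. {\em Amer. J. Math.} {\bf 61} (1939), 974--976.

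\bibitem{FW}
{\sc F. Faure} and {\sc T. Weich}, Asymptotic spectral gap for open partially expanding maps. {\em arXiv:1504.06728}, 2015.

\bibitem{Finner}
{\sc H. Finner}, A generalization of H\"older's inequality and some probability inequalities. {\em Ann. Probab.} {\bf 20} (1992), 1893--1901.

\bibitem{Friedman}
{\sc J. Friedman}, A proof of Alon's second eigenvalue conjecture and related problems. {\em Mem. Amer. Math. Soc.} {\bf 195} (2008), no. 910.

\bibitem{FP}
{\sc U. Frisch} and {\sc G. Parisi}, Fully developed turbulence and intermittency. In {\em Proc. International School of Physics Enrico Fermi}, North-Holland, 1985, 84--88.

\bibitem{Gossart}
{\sc L. Gossart}, Flat trace statistics of the transfer operator of a random partially expanding map. {\em arXiv:1902.00270}, 2019.

\bibitem{HSY}
{\sc B. R. Hunt, T. Sauer} and {\sc J. A. Yorke}, Prevalence: a translation-invariant ``almost every'' on infinite-dimensional spaces. {\em Bull. Amer. Math. Soc.} {\bf 27} (1992), 217--238.

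\bibitem{Jaffard}
{\sc S. Jaffard}, Multifractal formalism for functions part II: self-similar functions. {\em SIAM J. Math. Anal.} {\bf 28} (1997), 971--998.

\bibitem{KK}
{\sc S. Kittle} and {\sc C. Kogler}, The exact overlaps conjecture for self-similar measures on the real line. {\em arXiv:2610.10511}, 2026.

\bibitem{MS}
{\sc R. D. Mauldin} and {\sc K. Simon}, The equivalence of some Bernoulli convolutions to Lebesgue measure. {\em Proc. Amer. Math. Soc.} {\bf 126} (1998), 2733--2736.

\bibitem{OpenAI}
{\sc OpenAI}, The entropy-rate dimension formula for self-similar measures on the line. Preprint, github.com/openai/math, 2026.

\bibitem{PS}
{\sc Y. Peres} and {\sc W. Schlag}, Smoothness of projections, Bernoulli convolutions, and the dimension of exceptions. {\em Duke Math. J.} {\bf 102} (2000), 193--251.

\bibitem{PU}
{\sc F. Przytycki} and {\sc M. Urba\'nski}, {\em Conformal Fractals: Ergodic Theory Methods}. Cambridge University Press, 2010.

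\bibitem{Shmerkin}
{\sc P. Shmerkin}, On Furstenberg's intersection conjecture, self-similar measures, and the $L^q$ norms of convolutions. {\em Ann. of Math.} {\bf 189} (2019), 319--391.

\bibitem{Solomyak}
{\sc B. Solomyak}, On the random series $\sum\pm\lambda^n$ (an Erd\H{o}s problem). {\em Ann. of Math.} {\bf 142} (1995), 611--625.

\bibitem{Tsujii}
{\sc M. Tsujii}, Fat solenoidal attractors. {\em Nonlinearity} {\bf 14} (2001), 1011--1027.

\end{thebibliography}
\end{document}
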